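\documentclass[onecolumn, 11pt]{revtex4}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hH}{\hat H}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{Binding of Infinitely Many Fermions by a Short--Range Force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider identical fermions in three dimensions which do not interact with each other and are attracted to a fixed core. The core has finitely many spin states, and the pair potential is bounded, compactly supported and spin dependent. It is proved that such a core can bind infinitely many fermions, so that the Pauli principle alone does not produce a drip line. For an $SO(q)$ invariant force, where the number $q$ of internal states of a fermion is large but fixed, the maximal number of bound particles jumps from zero to infinity at the two--body binding threshold. The $N$--particle ground state energies converge exponentially in $N$ and never reach their limit. The ground states carry a halo whose density falls off like $|x|^{-3}$ up to distances exponentially large in $N$.
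\end{abstract}

\maketitle

\section{Introduction}

Gridnev \cite{gridnev} proved, for particles of any statistics, that a Coulomb barrier keeps a bound state localized when its energy reaches the dissociation threshold (see also \cite{bfls}). In atoms and nuclei this describes the last particle that the system can hold. For atoms the existence of a last particle is a theorem of Ruskai \cite{ruskai} and Sigal \cite{sigal}. Lieb \cite{lieb} showed that a nucleus of charge $Z$ binds fewer than $2Z+1$ electrons, and the bound $Z+C$ was recently announced in \cite{openai}. These results rest on the Coulomb repulsion. For neutral fermions the end of binding, called the drip line, is usually attributed to the Pauli principle: a short--range well has finitely many levels and each level holds finitely many particles. We show that this conclusion can fail when the core carries a spin, even if the fermions do not interact with each other at all.

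Let each fermion have $q$ internal states $e_1,\dots,e_q$, which we call flavors, and let $S$ be the finite dimensional spin space of the core. The Hamiltonian is
\begin{equation}\label{ham}
H_N=\sum_{i=1}^N\bigl[-\Delta_i-\lambda U(|x_i|)\,\Pi_i\bigr]\quad\text{on}\quad S\otimes\textstyle\bigwedge^N L^2(\mathbb R^3;\mathbb C^q),
\end{equation}
where $\lambda>0$ and $\Pi_i$ is a matrix $\Pi$ acting on $S$ and on the flavor of particle $i$. We make two requirements.
\begin{itemize}
\item[R1] $U\geq0$ is bounded, supported in $[0,1]$, and not almost everywhere zero.
\item[R2] $\Pi=q^{-1}\sum_{a,b=1}^q\gamma_a\gamma_b\otimes|e_a\rangle\langle e_b|$, where the $\gamma_a$ are Hermitian matrices on $S$ with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$.
\end{itemize}
Thus $\Pi$ is the orthogonal projection onto the vectors $\sum_a\gamma_as\otimes e_a$, $s\in S$. Up to constants it is the spin--spin coupling of a spinor and a vector of $SO(q)$.

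Put $E_N=\inf\sigma(H_N)$ and $E_0=0$. The sequence $E_N$ does not increase, and we denote its limit by $E_\infty$. By the HVZ theorem \cite{cfks}, $\sigma_{ess}(H_N)=[E_{N-1},\infty)$. We say that the core \emph{binds $N$ particles} if $E_N<E_{N-1}$, in which case $E_N$ is a discrete eigenvalue.

Let $h=-d^2/dx^2$ on $(0,\infty)$ with the Dirichlet condition, let $W=\lambda U$, and let $\lambda_{cr}>0$ be the largest $\lambda$ for which $h-W\geq0$. Throughout, $\chi_I$ is the characteristic function of $I$, and $c,C$ are positive constants that depend only on $U$. In particular they do not depend on $q$ or $\lambda$. We need some standard facts about one particle near its threshold, cf.~\cite{ks}.

\begin{lemma}\label{lem:one}
Let $\eta>0$ be small enough and let $\lambda>\lambda_{cr}$ be close enough to $\lambda_{cr}$, depending on $\eta$.
\begin{itemize}
\item[(a)] The sum of the negative eigenvalues of $h-W-\eta\chi_{[0,2]}$ is at least $-C\eta^2$. The operator $h-W$ has exactly one negative eigenvalue $-\kappa^2$, and $\kappa\to0$ as $\lambda\to\lambda_{cr}$.
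\item[(b)] With Dirichlet conditions, $h-W\geq0$ on $(0,1/(2\kappa))$. On $(0,L_0)$, where $L_0:=2/\kappa$, its lowest eigenvalue is at most $-\kappa^2/2$ and the normalized eigenfunction satisfies $\varphi^2\leq C/L_0$.
\end{itemize}
\end{lemma}
\begin{proof}
By Sturm's theorem the regular zero energy solution $u_0$ at $\lambda=\lambda_{cr}$ is positive, and it is constant on $[1,\infty)$. Hence $u_0$ is the ground state, with eigenvalue zero, of the form $t[f]=\int_0^2(|f'|^2-\lambda_{cr}U|f|^2)$, $f(0)=0$. Splitting off the component of $f$ along $u_0$ gives $\int_0^2|f|^2\leq C(t[f]+|f(2)|^2)$. If $\eta$ is small and $(\lambda-\lambda_{cr})U\leq\eta$, the form of $h-W-\eta\chi_{[0,2]}$ is therefore at least $\int_2^\infty|f'|^2-C\eta|f(2)|^2$. This expression is nonnegative on a subspace of codimension one and is at least $-C\eta^2\|f\|^2$. This proves (a).

For $0\leq\mu\leq\kappa$ the regular solution at energy $-\mu^2$ is close to $u_0$ in $C^1[0,1]$. Its logarithmic derivative at $x=1$ is $-\kappa+O(\kappa^2)$, since it equals $-\kappa$ when $\mu=\kappa$. For $\mu=0$ the solution thus has no zero in $(0,1/(2\kappa)]$. It vanishes at $L_0$ when $\mu\coth(\mu(L_0-1))=\kappa+O(\kappa^2)$, which has a root $\mu\in[0.8\kappa,\kappa]$ for small $\kappa$. The corresponding eigenfunction is positive, proportional to $\sinh(\mu(L_0-x))$ on $[1,L_0]$, and at most $C\varphi(1)$ on $[0,1]$. This proves (b).
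\end{proof}

Since $0\leq\Pi\leq1$, we have $E_N=0$ for all $N$ if $\lambda\leq\lambda_{cr}$, so nothing is bound. Slightly above $\lambda_{cr}$ the Pauli principle gives $E_\infty\geq-q\kappa^2$. Our main result is the following.

\begin{theorem}\label{th:main}
Assume R1--2. There is $q_0$, depending only on $U$, such that for every $q\geq q_0$ there is $\lambda_1>\lambda_{cr}$ with the following property. If $\lambda_{cr}<\lambda<\lambda_1$, then $E_N>E_\infty$ for all $N$. Consequently the core binds $N$ particles for infinitely many $N$.
\end{theorem}

The proof is completed in Sec.~\ref{sec:proof}, and Sec.~\ref{sec:app} gives two--sided bounds on the energies and densities. Note that the stronger attraction obtained by replacing $\Pi$ with $1$ binds at most $q$ particles. As in the Efimov effect \cite{efimov,yafaev}, a short--range force produces an infinite family of exponentially large bound states. Here the family is labeled by the particle number, and it exists on a whole interval of couplings. We know of no earlier example of this kind.

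The spin coupling in R2 is that of the topological Kondo model of B\'eri and Cooper \cite{beri}. Its relation to hard--core bosons on a star graph was found by Cramp\'e and Trombettoni \cite{crampe}, see also \cite{buccheri}, and underlies our trial function in Lemma~\ref{lem:trial}. Those works concern a filled Fermi sea, whereas our core sits in the vacuum. The guiding picture is the overscreening of Nozi\`eres and Blandin \cite{nozieres}: the core together with the particles it has captured is again a spinor, and it can act as a new core on a larger scale. In the opposite direction, Bravyi and Gosset \cite{bravyi} bounded the number of bath excitations in impurity ground states by the logarithm of the inverse bath gap. Our upper bound (\ref{dens}) on the density is of the same nature.

In the proof we enclose the system in a ball of radius $L$ and minimize the energy over all particle numbers. Sec.~\ref{sec:pressure} shows that particles far from the core force a pressure on the wall. Conversely, pressure at smaller radii forces particles into the corresponding shells. The two statements together propagate a lower bound on the pressure to all $L$.

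\section{Lower Bound on the Pressure}\label{sec:pressure}

From now on $q$ is large and $\lambda-\lambda_{cr}>0$ is small. The number of particles with zero angular momentum is conserved. The other particles have nonnegative energy, because $h+2x^{-2}-W\geq0$. Hence $E_N$ is the bottom of the spectrum with all particles in the $s$--wave, and if $E_N<E_{N-1}$, all ground states lie in that sector. We therefore work on the half--line.

For $L\leq\infty$ consider the tensor product of $S$ with the fermionic Fock space over $L^2((0,L);\mathbb C^q)$. Let $c_a(x)$ be the annihilation operators, which commute with the $\gamma_b$, and let $H_0$ be the kinetic energy with Dirichlet conditions. The Hamiltonian is
\begin{equation}\label{fock}
H=H_0+V,\qquad V=-\frac1q\int_0^1W(x)B^*(x)B(x)\,dx,\qquad B(x)=\sum_a\gamma_ac_a(x).
\end{equation}
Let $\cE(L)=\inf\sigma(H)$, where all particle numbers are allowed, and put $\hH=H-\cE(L)\geq0$. The function $\cE(L)\leq0$ is nonincreasing and tends to $E_\infty$. We write $\cN(I)$ for the number of particles in $I$, and $\cN_a$ for the total number of particles of flavor $a$.

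\begin{lemma}\label{lem:ims}
For $\rho\geq2$, and $\eta,\lambda$ as in Lemma~\ref{lem:one},
\begin{gather}
H\geq\cE(2\rho)-C\rho^{-2}\cN([\rho,2\rho]),\label{ims1}\\
\hH\geq c\,q^{-2}\rho^{-2}\cN([\rho,2\rho])^3-C\rho^{-2}\cN([\rho/2,4\rho]),\label{ims2}\\
\cN([0,2])\leq\eta^{-1}\hH+C\eta q.\label{core}
\end{gather}
\end{lemma}
\begin{proof}
Given smooth $j_1,j_2$ with $j_1^2+j_2^2=1$, apply the IMS formula \cite{cfks} to the partition $j_X=\prod_{i\in X}j_1(x_i)\prod_{i\notin X}j_2(x_i)$, $X\subset\{1,\dots,N\}$. The localization error is $\sum_i(j_1'^2+j_2'^2)(x_i)$. For (\ref{ims1}) take $j_1=1$ on $[0,\rho]$ and $j_1=0$ beyond $2\rho$. The particles in $X$ have energy at least $\cE(2\rho)$, and the others are free. For (\ref{ims2}) take $j_2=1$ on $[\rho,2\rho]$ with support in $[\rho/2,4\rho]$. The particles in $X$ have energy at least $\cE(L)$. The remaining $m\geq\cN([\rho,2\rho])$ particles are free, and by the Pauli principle their kinetic energy is at least $c\rho^{-2}\sum_{k\leq m}(k/q)^2$. Finally, $\Pi\leq1$ and Lemma~\ref{lem:one}(a) give $H-\eta\cN([0,2])\geq-Cq\eta^2$. Since $H\leq\hH$, (\ref{core}) follows.
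\end{proof}

We next describe the symmetries. For $a\neq b$ set
\begin{equation}\label{sym}
K_{ab}=\tfrac12\gamma_a\gamma_b+\int_0^L(c_a^*c_b-c_b^*c_a)\,dx,\qquad \Gamma_a=\gamma_a(-1)^{\cN_a}.
\end{equation}
One checks that $[K_{ab},B(x)]=0$ and $\Gamma_aB(x)=-B(x)\Gamma_a$, so all these operators commute with $H$. The $K_{ab}$ are anti--Hermitian and generate the real rotations of the flavors. The $\Gamma_a$ are Hermitian, square to one, and anticommute with each other. Moreover, $\Gamma_a$ anticommutes with $c_a$ and commutes with $c_b$ for $b\neq a$. Rotation by $\pi$ gives $e^{\pi K_{ab}}=\Gamma_a\Gamma_b$.

It will be useful to replace the flavors $1,2$ by the flavors $\pm$, defined by $c_\pm=(c_1\pm ic_2)/\sqrt2$. With $\gamma_\pm=(\gamma_1\mp i\gamma_2)/\sqrt2$ we have $\gamma_1c_1+\gamma_2c_2=\gamma_+c_++\gamma_-c_-$, and
\begin{equation}\label{Q}
Q:=iK_{12}=\tfrac i2\gamma_1\gamma_2+\cN_+-\cN_-
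\end{equation}
takes values in $\mathbb Z+\frac12$. Let $x_\pm$ be the position of the outermost particle of flavor $\pm$, with $x_\pm=0$ if there is none. The operator $R_\pm(y)=\chi_{\{x_\pm<y\}}c_\pm(y)$ removes this particle at the point $y$. Wave functions vanish when two particles of the same flavor meet, so ordering these particles costs no kinetic energy. Thus, if $f$ is in the form domain and $\cN_\pm\geq1$ on $f$, then $g(y)=R_\pm(y)f$ is a vector valued $H^1_0(0,L)$ function and
\begin{equation}\label{kin}
\|f\|^2=\int\|g\|^2dy,\qquad (f,H_0f)=\int\bigl[\|\partial_yg\|^2+(g,H_0g)\bigr]dy .
\end{equation}
The next lemma says that for $Q\geq3/2$ the outermost $+$ particle is essentially free.

\begin{lemma}\label{lem:free}
If $f$ is in the form domain and $Q\geq3/2$ on $f$, then
\[
(f,\hH f)\geq\frac34\int\|\partial_yR_+(y)f\|^2dy .
\]
\end{lemma}
\begin{proof}
Since $B(x)$ commutes with $Q$, (\ref{Q}) shows that $\cN_+\geq1$ on both $f$ and $B(x)f$. Hence $\|B(x)f\|^2=\int\|R_+(y)B(x)f\|^2dy$. With $g(y)=R_+(y)f$, the anticommutation relations give
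\begin{equation}\label{RB}
R_+(y)B(x)f=-B(x)g(y)+\chi_{\{y<x\}}\gamma_+R_+(y)g(x).
\end{equation}
For $x\leq1$ the last term vanishes unless $y\leq1$. Put
\[
m=\int_0^1\|g\|^2dy,\qquad I_1=\int_0^1(g,\cN([0,2])g)\,dy,\qquad I_2=\int_0^L(g,\hH g)\,dy .
\]
Insert (\ref{RB}) into (\ref{fock}) and use the Cauchy--Schwarz inequality, the bound $-V\leq C\cN([0,2])$, and $\int\|R_+(y)g(x)\|^2dy\leq\|g(x)\|^2$. Together with (\ref{core}) this yields
\[
\Bigl|(f,Vf)-\int(g,Vg)\,dy\Bigr|\leq C\sqrt{\frac{I_1m}q}+\frac{Cm}q\leq\Bigl(\frac18+C\eta+\frac Cq\Bigr)m+\frac{C}{\eta q}I_2 .
\]
We now fix $\eta$ small and take $q$ so large that the right side is at most $m/4+I_2$. By (\ref{kin}), $(f,\hH f)\geq\int\|\partial_yg\|^2dy-m/4$. Since $g(0)=0$, we have $m\leq\int\|\partial_yg\|^2dy$.
\end{proof}

In the rest of this section $4\leq L<\infty$. Then $H$ has discrete spectrum, because the kinetic energy of $N$ particles grows like $N^3$. The ground space $\cG=\ker\hH$ is finite dimensional and invariant under the operators (\ref{sym}). By Lemma~\ref{lem:free} it contains no vector with $Q\geq3/2$. As $\Gamma_1$ reverses the sign of $Q$, we get $Q=\pm\frac12$ on $\cG$. The same holds for every pair of flavors. Thus $K_{ab}^2=-\frac14$ on $\cG$, so that $e^{\pi K_{ab}}=2K_{ab}$ there, that is,
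\begin{equation}\label{spinor}
\Gamma_a\Gamma_b\Psi=2K_{ab}\Psi\qquad(\Psi\in\cG,\ a\neq b).
\end{equation}
We denote by $\langle\cdot\rangle$ the average over an orthonormal basis of $\cG$. For an operator $X$, $\langle X\rangle$ is the average of $(\Psi,X\Psi)$. This state is invariant under flavor rotations. We also abbreviate
\[
\cN_{>r}=\cN([r,L]),\qquad \ell_r=1+\ln(L/r),\qquad s_\omega(t)=\sinh(\sqrt\omega\,t)/\sqrt\omega ,
\]
with $s_0(t)=t$.

Let $\Psi\in\cG$ be normalized. For real $u\in C_0^\infty(1,L)$ and $c_a(u)=\int uc_a\,dx$ we have $[H,c_a(u)]=c_a(u'')$. Hence $f_a(x)=c_a(x)\Psi$ solves $f_a''=\hH f_a$ on $(1,L)$, with $f_a(L)=0$. This is a version of the pull--through formula of field theory. It gives
\begin{equation}\label{pull}
c_a(x)\Psi=\sum_\omega s_\omega(L-x)\,\xi_{a\omega}\qquad(1<x<L),
\end{equation}
where $\omega\geq0$ runs over the eigenvalues of $\hH$ and $\hH\xi_{a\omega}=\omega\xi_{a\omega}$. We define the dimensionless pressure
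\[
p(L)=L^3\Bigl\langle\sum_{a,\omega}\|\xi_{a\omega}\|^2\Bigr\rangle .
\]

\begin{lemma}\label{lem:press}
Wherever $\cE$ is differentiable, $-\cE'(L)\geq p(L)/L^3$. Moreover,
\begin{equation}\label{dens}
\|c_a(x)\Psi\|^2\leq 2/x\quad(2\leq x\leq L),\qquad \langle\cN_{>r}^2\rangle\leq Cq^2\ell_r^2\quad(4\leq r\leq L).
\end{equation}
\end{lemma}
\begin{proof}
Take a smooth nondecreasing $\sigma$ with $\sigma=0$ on $[0,2]$ and $\sigma=1$ near $L$. Transport $\Psi$ unitarily to $(0,L+t)$ by the map $x\mapsto x+t\sigma(x)$. The potential energy is unchanged. With $D=1+t\sigma'$, the kinetic energy becomes $\sum_a\int D^{-2}\|f_a'-D'f_a/(2D)\|^2dx$. Its derivative at $t=0$ is
\[
-\sum_a\int\sigma'\bigl[\|f_a'\|^2-\mathrm{Re}(f_a,f_a'')\bigr]dx=-\sum_{a,\omega}\|\xi_{a\omega}\|^2,
\]
because $s_\omega'^2-\omega s_\omega^2=1$. The variational principle gives the first claim.

Let $u=(2/x)^{1/2}\chi_{[x/2,x]}$. Since $\|c_a(u)\|=1$ and $s_\omega$ is increasing, (\ref{pull}) gives $1\geq\|c_a(u)\Psi\|^2\geq\frac x2\|c_a(x)\Psi\|^2$. Now (\ref{ims2}) implies $\langle\cN([\rho,2\rho])^3\rangle\leq Cq^3$ for $\rho\geq4$. Cover $[r,L]$ by at most $C\ell_r$ dyadic intervals and use Minkowski's inequality.
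\end{proof}

The operators $\Gamma_ac_a$ of different flavors commute with each other and with each other's adjoints. Their sum
\[
A(x)=\sum_{b=3}^q\Gamma_bc_b(x)
\]
therefore behaves like a Bose field. The trivial bound on $\int_r^L\langle A^*A\rangle dx$ has order $q^2\ell_r$. We improve it by using that adding a particle cannot lower the energy. The argument follows the double commutator method of Horsch and von der Linden \cite{horsch}.

\begin{lemma}\label{lem:bose}
For $4\leq r\leq L$ one has $\displaystyle\int_r^L\langle A^*(x)A(x)\rangle\,dx\leq Cq\,[\,p(L)+\ell_r\,]$.
\end{lemma}
\begin{proof}
For real $u\in C_0^\infty(1,L)$ we have $\hH A(u)\Psi=A(u'')\Psi$ and $\hH A^*(u)\Psi=-A^*(u'')\Psi$. Hence
\[
(A(u)\Psi,\hH A(u)\Psi)+(A^*(u)\Psi,\hH A^*(u)\Psi)=(\Psi,[A^*(u''),A(u)]\Psi)\leq2q\|u\|\|u''\|,
\]
since only equal flavors contribute to the commutator. Both terms on the left are nonnegative. By (\ref{pull}), $A(x)\Psi=\sum_\omega s_\omega(L-x)\Xi_\omega$, where $\Xi_\omega=\sum_{b\geq3}\Gamma_b\xi_{b\omega}$ satisfies $\hH\Xi_\omega=\omega\Xi_\omega$. For $4\leq\rho\leq L$ choose $u\geq0$ supported in $(\rho/4,\rho/2)$ with $\|u\|=1$, $\|u''\|\leq C\rho^{-2}$ and $(\int u)^2\geq c\rho$. We obtain
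\begin{equation}\label{high}
\sum_{\omega\geq\rho^{-2}}\rho\,s_\omega(L-\rho/2)^2\,\|\Xi_\omega\|^2\leq Cq .
\end{equation}

We have to estimate $\sum_\omega\|\Xi_\omega\|^2\int_r^Ls_\omega(L-x)^2dx$. Since $\|\Xi_\omega\|^2\leq q\sum_b\|\xi_{b\omega}\|^2$, the terms with $\omega\leq L^{-2}$ contribute at most $Cq\,p(L)$ on average. For $x\geq\rho/2$ we have $s_\omega(L-x)\leq s_\omega(L-\rho/2)e^{-\sqrt\omega(x-\rho/2)}$. If $\rho^{-2}\leq\omega\leq4\rho^{-2}$, we also have $s_\omega(L)\leq Cs_\omega(L-\rho/2)$. By (\ref{high}), each such range of $\omega$ therefore contributes at most $Cq$. So does the range $\omega\geq r^{-2}$, by (\ref{high}) with $\rho=r$. This last range and the ranges with $\rho=2^{-j}L\geq r$ cover all $\omega\geq L^{-2}$, and there are at most $C\ell_r$ of them.
\end{proof}

Put
\[
\delta(r)=\bigl[p(L)+\ell_r^2\bigr]/q .
\]
Let $\cG_+$ be the subspace of $\cG$ on which $Q=\frac12$, so that $\cG=\cG_+\oplus\Gamma_1\cG_+$. We write $\bE$ and $\bP$ for expectation and probability averaged over an orthonormal basis of $\cG_+$. For fixed $r$ let $T_{ab}=\int_r^Lc_a^*c_b\,dx$. For $a\neq b$ this operator changes the flavor of one particle in $[r,L]$ from $b$ to $a$, and the Schur test gives
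\begin{equation}\label{schur}
T_{ab}^*T_{ab}\leq T_{bb}(T_{aa}+1).
\end{equation}
This is also true for $a=b$. We now show that at low pressure the distant particles hardly distinguish between $+$ and $-$.

\begin{lemma}\label{lem:swap}
Let $4\leq r\leq L$, and let $O(y,z)\geq0$ be bounded and depend only on $\max(y,r)$ and $\max(z,r)$. Then
\[
\bE\,O(x_-,x_+)\leq2\,\bE\,O(x_+,x_-)+C\|O\|_\infty\,\delta(r).
\]
\end{lemma}
\begin{proof}
By (\ref{spinor}), the operator $\Gamma_1$ coincides on $\cG$ with
\[
\frac2{q-2}\sum_{b\geq3}\Gamma_bK_{b1}=Y_<+Y_>,\qquad Y_>:=\frac2{q-2}\sum_{b\geq3}\Gamma_b(T_{b1}-T_{1b}).
\]
Both $Y_<$ and $Y_>$ are Hermitian. The operator $Y_<$ is built from the $\gamma$'s, the $\Gamma_b$ with $b\geq3$, and flavor changes in $(0,r)$. Hence it commutes with $O=O(x_+,x_-)$.

We first estimate $Y_>=-\frac2{q-2}(X+X^*)$, where $X=\sum_{b\geq3}\Gamma_bT_{1b}$. For distinct $b,b'\geq3$ we have $[T_{b'1},T_{1b}]=T_{b'b}$. Therefore, with all indices at least $3$,
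\[
XX^*+X^*X=\sum_{b\neq b'}\Gamma_b\Gamma_{b'}T_{b'b}+\sum_b(T_{1b}T_{b1}+T_{b1}T_{1b}).
\]
The first sum equals $\int_r^LA^*A\,dx-\sum_bT_{bb}$. By (\ref{schur}) and flavor symmetry, the average of the second sum is at most $2\langle\cN_{>r}^2\rangle/q+2\langle\cN_{>r}\rangle$. Lemmas~\ref{lem:press} and \ref{lem:bose} now give $\langle Y_>^2\rangle\leq C\delta(r)$.

Let $\Psi\in\cG_+$ and $\Psi'=\Gamma_1\Psi$. Then $\Psi'=(Y_<+Y_>)\Psi$ and $Y_<\Psi'=\Psi-Y_>\Psi'$, so
\[
(\Psi',O\Psi')=(\Psi,O\Psi)-(Y_>\Psi',O\Psi)+(\Psi',OY_>\Psi).
\]
With $\epsilon=\|O\|_\infty^{1/2}\max(\|Y_>\Psi\|,\|Y_>\Psi'\|)$, the last two terms are at most $\epsilon(\|O^{1/2}\Psi\|+\|O^{1/2}\Psi'\|)$ in absolute value. It follows that $\|O^{1/2}\Psi'\|\leq\|O^{1/2}\Psi\|+\epsilon$. Finally, $\Gamma_1c_\pm\Gamma_1=-c_\mp$ implies $(\Psi',O\Psi')=(\Psi,O(x_-,x_+)\Psi)$. Square and average over $\Psi$.
\end{proof}

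When $x_-$ is far away, the remaining system has $Q=3/2$, so $x_+$ is essentially free by Lemma~\ref{lem:free}. At low pressure Lemma~\ref{lem:swap} lets us exchange the roles of $x_+$ and $x_-$. Neither particle is then bound, and Hardy's inequality shows that they are unlikely to be far away at all. Removing particles to obtain such an inequality is in the spirit of \cite{ho,lieb}.

\begin{lemma}\label{lem:top}
Let $M=\max(x_+,x_-)$. There is a constant $\alpha>0$, depending only on $U$, such that $\bP(M>r)\leq Cr^{-\alpha}+C\delta(r)$ for $4\leq r\leq L$.
\end{lemma}
\begin{proof}
Let $F(y,z)$ be a Lipschitz function that vanishes for $z\leq1$ and does not depend on $y$ for $y\leq1$. Then $F=F(x_+,x_-)$ commutes with $V$ and $Q$. For $\Psi\in\cG_+$ the IMS formula gives $(F\Psi,\hH F\Psi)=(\Psi,|\nabla F|^2\Psi)$. Put $g(z)=R_-(z)F\Psi$. For $x\leq1<z$ the operators $R_-(z)$ and $B(x)$ anticommute, so (\ref{kin}) gives
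\[
(F\Psi,\hH F\Psi)=\int\bigl[\|\partial_zg\|^2+(g,\hH g)\bigr]dz .
\]
Since $Q=3/2$ on $g(z)$, Lemma~\ref{lem:free} bounds this below by $\frac34\iint\|\nabla G\|^2$, where $G(y,z)=F(y,z)R_+(y)R_-(z)\Psi$. Here $\|R_+(y)R_-(z)\Psi\|^2$ is the joint density of $(x_+,x_-)$ on the event $x_->0$.

Extended by zero, $G$ belongs to $H_0^1$ of the quadrant. The lowest angular Dirichlet eigenvalue of the quadrant is $4$, so $\iint\|\nabla G\|^2\geq2\iint\|G\|^2/\max(y,z)^2$. Also $\iint\|\partial_yG\|^2\geq\frac14\iint\|G\|^2/y^2$. Writing $\frac34=\frac23+\frac1{12}$ we obtain
\begin{equation}\label{hardy}
\bE\Bigl[F^2\Bigl(\frac4{3M^2}+\frac1{48x_+^2}\Bigr)\Bigr]\leq\bE\,|\nabla F|^2 .
\end{equation}

Let $\tau=e^{-40}$. Let $\zeta(t)$ equal $0$ for $t\leq\tau$, equal $1$ for $t\geq1$, and be linear in $\ln t$ in between. For $4/\tau\leq r\leq L$ take $F=(M-r)_+\,\zeta(x_-/x_+)$. From $(s+t)^2\leq\frac76s^2+7t^2$ we get
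\[
|\nabla F|^2\leq\frac76\,\zeta^2\chi_{\{M>r\}}+\frac{14}{1600}\,O(x_-,x_+),\qquad O(y,z):=\frac{(z-r)_+^2}{y^2}\,\chi_{\{\tau z<y<z\}} .
\]
The function $O\leq\tau^{-2}$ satisfies the assumption of Lemma~\ref{lem:swap} with $\tau r$ in place of $r$, and $O(x_+,x_-)\leq F^2/x_+^2$. Since $28/1600<1/48$, its contribution is absorbed by the second term in (\ref{hardy}), up to an error $C\delta(\tau r)$. For $M>50r$ we have $\frac43(1-r/M)^2-\frac76>\frac1{10}$. Thus
\[
\bP(x_+\leq x_-,\ x_->50r)\leq C\,\bP(r<M\leq50r)+C\delta(\tau r).
\]
Lemma~\ref{lem:swap}, applied to the characteristic function of this event, gives a bound of the same form with $x_+$ and $x_-$ exchanged. Adding the two bounds gives $\bP(M>50r)\leq C\,\bP(r<M\leq50r)+C\delta(\tau r)$. With $\vartheta=C/(1+C)<1$ this implies
\[
\bP(M>50r)\leq\vartheta\,\bP(M>r)+\delta(\tau r).
\]
Starting from a given $r$, iterate inwards $j$ times, where $j$ is maximal with $50^{-j}r\geq4/\tau$. Then $\vartheta^j\leq Cr^{-\alpha}$ and $\sum_{i=1}^j\vartheta^{i-1}\delta(50^{-i}\tau r)\leq C\delta(r)$. For $r<4/\tau$ the claim is trivial.
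\end{proof}

We can now bound the pressure by the number of distant particles. Put $r_q=\max(4,q^{1/\alpha})$.

\begin{lemma}\label{lem:key}
For $r_q\leq r\leq L$ one has $\;p(L)\geq c\,\langle\min(q,\cN_{>r})\rangle-C\ell_r^2$.
\end{lemma}
\begin{proof}
Condition the state $\langle\cdot\rangle$ on $\cN_{>r}=m\geq1$. The conditioned state is still invariant under flavor rotations. Hence $T_{11}$ has the same moments as $\sum v_av_bT_{ab}$ for any unit vector $v\in\mathbb R^q$. Averaging over $v$ shows that its mean is $m/q$ and that its second moment is the expectation of
\[
\frac1{q(q+2)}\Bigl[\cN_{>r}^2+\sum_{a,b}T_{ab}T_{ba}+\sum_{a,b}T_{ab}T_{ab}\Bigr].
\]
By (\ref{schur}) and the Cauchy--Schwarz inequality this is at most $(3m^2+2qm)/q^2$. So the conditional probability of $T_{11}\geq1$ is at least $m/(3m+2q)\geq\min(q,m)/(5q)$.

The event $M>r$ is the event $T_{11}+T_{22}\geq1$. It has the same probability in $\cG_+$ and in $\Gamma_1\cG_+$. Therefore $\langle\min(q,\cN_{>r})\rangle\leq5q\,\bP(M>r)$, and Lemma~\ref{lem:top} completes the proof.
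\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The first lemma is a converse to Lemma~\ref{lem:key}: if moving the wall outwards gains energy, then particles are present near its former position.

\begin{lemma}\label{lem:pop}
There are $k_0$ and $0<c_1\leq1$, depending only on $U$, such that the following holds. If $2\leq\rho\leq L/2$, $k\geq k_0$ and $\cE(2\rho)-\cE(L)\geq k\rho^{-2}$, then
\[
\bigl\langle\min\bigl(c_1k,\ \cN([\rho/2,4\rho])\bigr)\bigr\rangle\geq c_1k/2 .
\]
\end{lemma}
\begin{proof}
Fix a Lipschitz function $0\leq g\leq1$ that equals $1$ on $[1,2]$ and is supported in $[1/2,4]$. Put $\tilde\cN=\sum_ig(x_i/\rho)^2$, $t=c_1k$ and $F=\min\{1,(2-\tilde\cN/t)_+\}$. Since $|\nabla\tilde\cN|^2\leq C\tilde\cN\rho^{-2}$, every normalized $\Psi\in\cG$ satisfies
\[
(F\Psi,\hH F\Psi)=(\Psi,|\nabla F|^2\Psi)\leq Ct^{-1}\rho^{-2}.
\]
By (\ref{ims1}) the left side is at least $(k-2Ct)\rho^{-2}\|F\Psi\|^2$. Choosing $c_1$ small and then $k_0$ large gives $\|F\Psi\|^2\leq\frac12$. Hence $\cN([\rho/2,4\rho])\geq\tilde\cN>t$ with probability at least $\frac12$.
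\end{proof}

To start the induction we show that a fixed number of particles can gain almost as much energy as free bosons would.

\begin{lemma}\label{lem:trial}
Let $n\geq2$. If $q$ is large enough and $\kappa$ is small enough, both depending only on $n$ and $U$, then $\cE(L_0)\leq-n\kappa^2/4$.
\end{lemma}
\begin{proof}
Let $0<\varepsilon<1/2$ and assume $\varepsilon^2L_0\geq2$. Let $\theta(x)$ equal $0$ for $x\leq\varepsilon^2L_0$, equal $1$ for $x\geq\varepsilon L_0$, and be linear in $\ln x$ in between. Take $\varphi$ from Lemma~\ref{lem:one} and a unit vector $s\in S$. For $x_1<\dots<x_n$ define
\begin{gather*}
F(x,a)=\theta(x_2)\prod_{i<j,\ a_i=a_j}\min\{1,\,2-2x_i/x_j\},\\
\psi(x)=\prod_i\varphi(x_i)\sum_{a_1,\dots,a_n}F(x,a)\;\gamma_{a_1}\cdots\gamma_{a_n}s\otimes e_{a_1}\otimes\dots\otimes e_{a_n}.
\end{gather*}
On a face $x_i=x_{i+1}$ the terms with $a_i=a_{i+1}$ vanish. The sum of the other terms is odd under the exchange of the two flavors, because the $\gamma$'s anticommute. So the antisymmetric extension of $\psi$ is in $H_0^1$.

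On the support of $\psi$ only $x_1$ can lie in $[0,1]$. When it does, $F$ is independent of $a_1$, so $\Pi_1\psi=\psi$. Thus $V$ acts on $\psi$ as the scalar potential $-\sum_iW(x_i)$. Extend $F$ symmetrically. The eigenvalue equation for $\varphi$ gives
\[
\frac{(\psi,H\psi)}{\|\psi\|^2}\leq-\frac{n\kappa^2}2+\frac{\int|\nabla F|^2d\nu}{\int F^2d\nu},
\]
where under the probability measure $\nu$ the positions are independent with density $\varphi^2\leq C/L_0$ and the flavors are independent and uniform.

The second smallest position has density at most $Cn^2x/L_0^2$, and two given flavors agree with probability $1/q$. The gradient of a pair factor is at most $C/x_j$, where $x_j$ is the larger of the two positions, and $x_j\geq\varepsilon^2L_0$ on the support of $F$. Hence
\[
\nu(F\neq1)\leq Cn^2\varepsilon^2+\frac{n^2}q,\qquad\int|\nabla F|^2d\nu\leq\frac{Cn^4}{L_0^2}\Bigl(\frac1{|\ln\varepsilon|}+\frac{|\ln\varepsilon|}q\Bigr).
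\]
Recall that $L_0=2/\kappa$. It remains to choose $\varepsilon$ small, then $q$ large and $\kappa\leq\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We shall choose constants $J,k_1,n$, in this order, depending only on $U$. Then $q_0\geq\max(n,Jk_1)$ is taken large enough for Lemmas~\ref{lem:free} and \ref{lem:trial}. Given $q\geq q_0$, we take $\lambda_1$ so close to $\lambda_{cr}$ that all previous lemmas apply and $L_0\geq16r_q$. Since $\cE$ is monotone, Lemma~\ref{lem:press} gives
\begin{equation}\label{integ}
\cE(L')-\cE(L'')\geq\frac k2\bigl(L'^{-2}-L''^{-2}\bigr)\qquad\text{if }p\geq k\text{ on }[L',L''].
\end{equation}

\emph{Step 1.} We claim that $J$ and $k_1$ can be chosen so that, for $k_1\leq k\leq q/J$ and $L\geq8^JL_0$,
\begin{equation}\label{step}
p\geq k\ \text{ on }[8^{-J}L,\,L/2]\quad\Longrightarrow\quad p(L)\geq2k .
\end{equation}
Let $\rho_j=8^{-j}L$ for $j=1,\dots,J$. By (\ref{integ}),
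\[
\cE(2\rho_j)-\cE(L)\geq\cE(2\rho_j)-\cE(4\rho_j)\geq\tfrac3{32}k\rho_j^{-2}.
\]
For large $k_1$, Lemma~\ref{lem:pop} applies to each of the intervals $[\rho_j/2,4\rho_j]$, which do not overlap. With $r=\rho_J/2$ and $Jk\leq q$ it gives $\langle\min(q,\cN_{>r})\rangle\geq cJk$. Since $\ell_r\leq CJ$, Lemma~\ref{lem:key} yields $p(L)\geq cJk-CJ^2$. Choose $J$ with $cJ\geq3$ and then $k_1\geq CJ^2$. This proves (\ref{step}).

\emph{Step 2.} Let $L_0\leq L\leq8^JL_0$ and $\rho=1/(4\kappa)$. By Lemma~\ref{lem:one}(b), $\cE(2\rho)=0$. By Lemma~\ref{lem:trial}, $\cE(L)\leq-n/(64\rho^2)$. For large $n$, Lemma~\ref{lem:pop} and Lemma~\ref{lem:key} with $r=\rho/2=L_0/16$ give $p(L)\geq cn-CJ^2$. We choose $n$ so that this is at least $k_1$.

\emph{Step 3.} By Step 2, (\ref{step}) and induction over dyadic ranges of $L$, we have $p\geq k_1$ on $[L_0,\infty)$. Then (\ref{step}) gives $p\geq2k_1$ on $[8^JL_0,\infty)$. The bound can be doubled in this way as long as it does not exceed $q/J$. Hence $p\geq q/J$ on some half--line $[L_1,\infty)$, and (\ref{integ}) gives
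\begin{equation}\label{wall}
\cE(L)-E_\infty\geq\frac q{2JL^2}\qquad(L\geq L_1).
\end{equation}

\emph{Step 4.} Let $\psi$ be a normalized $N$--particle state on $(0,\infty)$ in the form domain. By (\ref{ims1}) and (\ref{wall}), for every $\rho\geq L_1$,
\begin{equation}\label{shell}
(\psi,H\psi)-E_\infty\geq\rho^{-2}\Bigl[\frac q{8J}-C\,(\psi,\cN([\rho,2\rho])\psi)\Bigr].
\end{equation}
For one of the values $\rho=2^jL_1$, $0\leq j<m$, the expectation on the right is at most $N/m$. Taking $m=1+\lfloor16JCN/q\rfloor$ we conclude that
\begin{equation}\label{lower}
E_N-E_\infty\geq\frac{q}{16J}\,4^{-m}L_1^{-2}>0 .
\end{equation}
A nonincreasing sequence that never reaches its limit decreases strictly infinitely often.
\end{proof}

\section{Application to Binding Energies and Halos}\label{sec:app}

The same estimates describe the bound states for large $N$.

\begin{theorem}\label{th:halo}
Let $q$ and $\lambda$ be as in Theorem~\ref{th:main}. There are $c,C$ depending only on $U$, and $D$ depending on $U,q,\lambda$, such that:
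\begin{itemize}
\item[(a)] For all $N$, $\;D^{-1}e^{-CN/q}\leq E_N-E_\infty\leq De^{-cN/q}$.
\item[(b)] If the core binds $N$ particles and $D\leq\rho\leq D^{-1}e^{cN/q}$, then in every normalized ground state of $H_N$ the expected number of particles in the shell $\rho\leq|x|\leq2\rho$ lies between $cq$ and $2q$.
\end{itemize}
\end{theorem}
\begin{proof}
The lower bound in (a) is (\ref{lower}). For the upper bound take $\rho\geq2$, a large finite $L$, and the partition $j_X$ used for (\ref{ims1}). The particles in $X$ have energy at least $E_{|X|}$. With (\ref{dens}) and (\ref{core}) this gives
\[
\sum_X\langle j_X^2\rangle\,(E_{|X|}-E_\infty)\leq\cE(L)-E_\infty+Cq\rho^{-2},\qquad\sum_X\langle j_X^2\rangle\,|X|\leq\langle\cN([0,2\rho])\rangle\leq Cq\ln\rho ,
\]
where the sums include all particle numbers present in $\cG$. The weights $\langle j_X^2\rangle$ add up to one. By Markov's inequality, at least half of the weight is carried by sets with $|X|\leq2Cq\ln\rho$. Using the monotonicity of $E_N$ and letting $L\to\infty$, we get $E_N-E_\infty\leq2Cq\rho^{-2}$ whenever $N\geq2Cq\ln\rho$. This proves (a).

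A ground state $\psi$ as in (b) lies in the $s$--wave sector. The lower bound follows from (\ref{shell}) and the upper bound in (a), after adjusting $c$ and $D$. For the upper bound, the analogue of (\ref{pull}) on the half--line reads
\[
c_a(x)\psi=e^{-(x-1)\sqrt{H_{N-1}-E_N}}\,c_a(1)\psi\qquad(x\geq1).
\]
Each spectral component decreases in $x$, so the proof of (\ref{dens}) again gives $\|c_a(x)\psi\|^2\leq2/x$. Sum over $a$ and integrate over $[\rho,2\rho]$.
\end{proof}

Part (b) says that the density, averaged over dyadic shells, has order $q|x|^{-3}$. Thus the sizes of the bound states diverge as their separation energies tend to zero, in contrast with the states held by a Coulomb barrier in \cite{gridnev}.

We close with the limits of the result. The constant $q_0$ is large and has not been computed, and nothing is claimed for fermions with only two spin states. The proof uses the exact $SO(q)$ symmetry and the infinite mass of the core. It produces infinitely many bound particle numbers, but it does not show that every $N$ is bound. It would be interesting to find the smallest admissible $q$, and to decide whether the ratio of consecutive separation energies tends to a universal constant, as the ratio of Efimov levels does.

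\begin{thebibliography}{99}
\bibitem{gridnev} D.~K. Gridnev, \emph{Bound states at threshold in systems with Coulomb repulsion}, arXiv preprint (2006); see also J. Math. Phys. \textbf{53}, 102108 (2012).
\bibitem{bfls} J.~Bellazzini, R.~L. Frank, E.~H. Lieb and R.~Seiringer, Rev. Math. Phys. \textbf{26}, 1350021 (2014).
\bibitem{ruskai} M.~B. Ruskai, Commun. Math. Phys. \textbf{85}, 325 (1982).
\bibitem{sigal} I.~M. Sigal, Commun. Math. Phys. \textbf{85}, 309 (1982).
\bibitem{lieb} E.~H. Lieb, Phys. Rev. A \textbf{29}, 3018 (1984).
\bibitem{openai} OpenAI, \emph{Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms}, preprint (2026), github.com/openai/math.
\bibitem{cfks} H.~L. Cycon, R.~G. Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987).
\bibitem{ks} M.~Klaus and B.~Simon, Ann. Phys. \textbf{130}, 251 (1980).
\bibitem{efimov} V.~Efimov, Phys. Lett. B \textbf{33}, 563 (1970).
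\bibitem{yafaev} D.~R. Yafaev, Mat. Sb. \textbf{94}, 567 (1974).
\bibitem{beri} B.~B\'eri and N.~R. Cooper, Phys. Rev. Lett. \textbf{109}, 156803 (2012).
\bibitem{crampe} N.~Cramp\'e and A.~Trombettoni, \emph{Quantum spins on star graphs and the Kondo model}, Nucl. Phys. B \textbf{871}, 526 (2013); arXiv:1210.7143.
\bibitem{buccheri} F.~Buccheri \emph{et al.}, \emph{Holographic optical traps for atom-based topological Kondo devices}, arXiv:1511.06574.
\bibitem{nozieres} P.~Nozi\`eres and A.~Blandin, J. Physique \textbf{41}, 193 (1980).
\bibitem{bravyi} S.~Bravyi and D.~Gosset, \emph{Complexity of quantum impurity problems}, Commun. Math. Phys. \textbf{356}, 451 (2017); arXiv:1609.00735.
\bibitem{horsch} P.~Horsch and W.~von der Linden, Z. Phys. B \textbf{72}, 181 (1988).
\bibitem{ho} M.~Hoffmann-Ostenhof and T.~Hoffmann-Ostenhof, Phys. Rev. A \textbf{16}, 1782 (1977).
\end{thebibliography}

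\end{document}
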